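\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Sobolev Estimates for the $\overline{\partial}$-equation on the Hartogs Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $1\le p\le\infty$, we determine exactly which estimates between $L^p$-Sobolev spaces of integer order with power weights hold for the weighted canonical solutions of the $\overline{\partial}$-equation on the Hartogs triangle. In particular, no derivatives are lost. We deduce that the equation can be solved in the unweighted space $W^{s,p}$ for all real $s\ge 0$ and all $1\le p\le\infty$. This answers questions of Burchard, Flynn, Lu and Shaw, and of Pan and Zhang.
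\end{abstract}
\maketitle

\section{Introduction}

The \emph{Hartogs triangle} $\h=\{(w_1,w_2)\in\cx^2\mid \abs{w_1}<\abs{w_2}<1\}$ is pseudoconvex, so the equation $\dbar u=g$ can be solved on it in $L^2$. Higher regularity is affected by the non-Lipschitz boundary point $(0,0)$. Chaumat and Chollet \cite{cc} found data smooth on $\overline{\h}$ for which no solution is smooth on $\overline{\h}$, although the equation is solvable in each H\"older class $\mathcal{C}^{k,\alpha}$ (see \cite{cc,mm}). This article deals with the Sobolev scale.

The first Sobolev estimates on $\h$ are due to Chakrabarti and Shaw \cite{cs}. They bounded $k$ derivatives of the canonical solution by $2k$ derivatives of the data, at the cost of a factor $\abs{w_2}^{4k}$ in the $L^2$-weight. Weighted $L^p$-Sobolev estimates followed in \cite{yz,pz}, and Zhang \cite{z2} showed that the canonical solution loses no derivatives on products of smooth planar domains. Without weights, Pan and Zhang \cite{pz} solved the equation in $W^{k,p}(\h)$ for integers $k\ge1$ and $4<p<\infty$, and left open the case $p\le4$. Solvability in $L^p(\h)$ was studied in \cite{cm,z1}, and was recently proved for $1<p<\infty$ by Khanh and Nguyen \cite{kn}. Burchard, Flynn, Lu and Shaw \cite[Problem~2]{bfls} asked whether the equation is solvable in the $L^2$-Sobolev spaces $W^s(\h)$. As far as we know, this has been open even for $s=1$.

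We give necessary and sufficient conditions for the canonical solution to satisfy a weighted $L^p$-Sobolev estimate, for all real powers of $\abs{w_2}$ as weights and all $1\le p\le\infty$, endpoints included. We then solve the equation in $W^{s,p}(\h)$ for all $s\ge0$ and $1\le p\le\infty$. The main observation is that, in norms which are homogeneous under dilations, the weighted canonical solutions keep all derivatives and \emph{gain} one order of vanishing at the origin. This gain absorbs the failure of Hardy's inequality at critical exponents, such as those of $W^{k,2}(\h)$ for $k\ge2$.

Several ingredients come from earlier work. We use the product model and the form of the canonical solution found in \cite{cs0,cs}. Conjugation by powers of $w_2$, and a gain in the weight for $L^p$ norms with $1<p<\infty$, appear in \cite{kn}. The subtraction of a Taylor polynomial goes back to Ma and Michel \cite{mm}, and was combined with Hardy inequalities in \cite{pz}. To reach $p=1$ and $p=\infty$ we adapt an integration by parts of Fassina and Pan \cite{fp}; see \cite{dpz,yuan,li} for uniform estimates of canonical solutions on product domains. The use of rotations to estimate derivatives is familiar from the theory of the Bergman projection \cite{barrett,boas}.

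\section{Sobolev estimates}

Throughout, $r=\abs{w_2}$, a \emph{form} is a $(0,1)$-form, and \emph{closed} means $\dbar$-closed in the sense of distributions. A form belongs to a function space if its coefficients do. We write $D^\alpha$ for a derivative of order $\abs{\alpha}$ in $w_1,\bar w_1,w_2,\bar w_2$, and $\mathbf{w}^\alpha$ for the corresponding monomial. Polynomials are polynomials in these four variables. Lebesgue measure is denoted by $dV$, and $\lesssim$ is inequality up to a constant that depends only on the fixed parameters.

For an integer $k\ge0$, $1\le p\le\infty$ and $a\in\mathbb{R}$, define $W^{k,p}_a$ by the norm
\[ \norm{f}_{W^{k,p}_a}=\sum_{\abs{\alpha}\le k}\norm{r^aD^\alpha f}_{L^p(\h)}, \]
and put $L^2_\ell=W^{0,2}_\ell$. The space $W^k(\h,\ell\Phi)$ of \cite{cs} is $W^{k,2}_\ell$. If $\ell\in\mathbb{R}$ and $g\in L^2_\ell$ is closed, the \emph{canonical solution} $K^\ell g$ is the solution of $\dbar u=g$ of least norm in $L^2_\ell$. We attach three numbers to $\ell$:
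\begin{equation}\label{eq-NM}
\begin{gathered}
N=\min\{n\in\mathbb{Z}\mid n>-\ell-2\},\qquad \kappa=2(N+\ell+2)\in(0,2],\\
M=N-\min(1,\kappa).
\end{gathered}
\end{equation}
Thus $N$ is the least $n$ with $w_2^n\in L^2_\ell$. If $\ell$ is an integer, then $N=-\ell-1$, $\kappa=2$ and $M=N-1$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $\ell,a,b\in\mathbb{R}$, let $1\le p\le\infty$, and let $j,k\ge0$ be integers. Put
\[ \sigma=k+1-a-\frac4p,\qquad \tau=j-b-\frac4p. \]
There is a constant $C$ such that
\begin{equation}\label{eq-main}
\norm{K^\ell g}_{W^{j,p}_b}\le C\norm{g}_{W^{k,p}_a}\qquad\text{for all closed } g\in W^{k,p}_a\cap L^2_\ell
\end{equation}
if and only if $j\le k$ and
\begin{enumerate}[\rm(i)]
\item $\tau\le\sigma$, with strict inequality if $\sigma$ is an integer;
\item $\sigma\ge M$, with strict inequality if $p>1$;
\item $\tau\le N$, with strict inequality if $p<\infty$.
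\end{enumerate}
\end{thm}

The main theorem of \cite{cs} says that $K^\ell$ maps closed forms in $W^{2k,2}_\ell$ boundedly into $W^{k,2}_{\ell+2k}$ when $\ell$ is an integer. Here are the optimal forms of that result and of its corollary on smooth data.

\begin{cor}\label{cor-sharp}
{\rm(1)} For $\ell\in\mathbb{Z}$, the operator $K^\ell$ is bounded from the closed forms in $W^{k,2}_\ell$ to $W^{k,2}_b$ if and only if $b>\ell+k-1$.

{\rm(2)} If $g$ is closed and smooth on $\overline{\h}$, then for every $\alpha$,
\[ \abs{D^\alpha K^0g(w)}\le C_\alpha\abs{w_2}^{-1-\abs{\alpha}}\norm{g}_{\mathcal{C}^{\abs{\alpha}}(\overline{\h})}, \]
and the exponent cannot be improved for any order $\abs{\alpha}$.
\end{cor}

\begin{proof}
In (1) we have $\sigma=N+k$, so the conditions reduce to $k-b-2<-\ell-1$. For (2), take $\ell=a=0$, $p=\infty$, $j=k=\abs{\alpha}$ and $b=k+1$. Since the Laurent monomials in $L^2(\h)$ are an orthogonal basis of the Bergman space, one computes
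\begin{equation}\label{eq-example}
K^0(d\bar w_2)=\bar w_2-\frac1{2w_2},
\end{equation}
which shows that the exponent is sharp.
\end{proof}

For an integer $s\ge0$, let $W^{s,p}(\h)=W^{s,p}_0$, the space with $a=0$. For other $s>0$, let $W^{s,p}(\h)$ consist of the restrictions to $\h$ of the Sobolev--Slobodeckij space $W^{s,p}(\cx^2)=B^s_{p,p}(\cx^2)$, with the quotient norm. These are the usual spaces $W^s(\h)$ if $p=2$, and the H\"older spaces if $p=\infty$. If the solution operator is adapted to the space, no loss occurs in the weight either.

\begin{thm}\label{thm-2}
For each integer $N$ there is a linear solution operator $S_N$ of the $\dbar$-equation on $\h$ such that, for all $1\le p\le\infty$,
\begin{enumerate}[\rm(a)]
\item $S_N$ is bounded from the closed forms in $W^{k,p}_a$ to $W^{k,p}_a$ whenever $N-2<k-a-4/p<N$;
\item $S_N$ is bounded from the closed forms in $W^{s,p}(\h)$ to $W^{s,p}(\h)$ whenever $s\ge0$ and $N-2<s-4/p<N$.
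\end{enumerate}
On closed forms in $L^2_{-N-1}$ we have $S_N=K^{-N-1}$.
\end{thm}

The intervals $(N-2,N)$ cover $\mathbb{R}$. Hence \emph{every closed form in $W^{s,p}(\h)$ is $\dbar$ of a function in $W^{s,p}(\h)$, for all $s\ge0$ and $1\le p\le\infty$}. This answers the questions from \cite{bfls,pz} mentioned above. As noted in \cite[Section~1]{bfls}, solvability in $W^1(\h)$ is equivalent to the Hausdorff property of the $L^2$ Dolbeault cohomology in bidegree $(0,1)$ of the annulus between a ball and $\h$. So Problem~1 of that paper also has a positive answer. For the ordinary canonical solution we obtain the following.

\begin{cor}\label{cor-can}
Let $s\ge0$ and $1\le p\le\infty$. The estimate $\norm{K^0g}_{W^{s,p}(\h)}\lesssim\norm{g}_{W^{s,p}(\h)}$ holds for all closed $g\in W^{s,p}(\h)\cap L^2(\h)$ if and only if $4/p-3<s<4/p-1$ or $s=p=1$. In particular, it holds in $W^s(\h)$ exactly for $s<1$, and in $L^p(\h)$ exactly for $4/3<p<4$.
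\end{cor}

\section{Hardy's inequality}

Let $d\mu=r^{-4}dV$, a measure invariant under dilations. For $\gamma\in\mathbb{R}$, define the Kondrat'ev space $V^{k,p}_\gamma$ by the norm
\[ \norm{f}_{V^{k,p}_\gamma}=\sum_{\abs{\alpha}\le k}\norm{r^{\abs{\alpha}-\gamma}D^\alpha f}_{L^p(\h,\mu)}. \]
These spaces decrease as $k$ or $\gamma$ increases. Multiplication by $w_2^n$ maps $V^{k,p}_\gamma$ isomorphically onto $V^{k,p}_{\gamma+n}$, and there are continuous inclusions
\begin{equation}\label{eq-incl}
V^{k,p}_{k-a-4/p}\subset W^{k,p}_a,\qquad V^{0,p}_\gamma\subset V^{0,1}_{\gamma'}\ \ (\gamma'<\gamma),\qquad L^2_\ell=V^{0,2}_{-\ell-2}\subset V^{0,2}_{N-1}.
\end{equation}
Let $A=\h\cap\{r>1/4\}$, which is a connected Lipschitz domain. For $f\in V^{0,p}_\gamma$ we have, as $t\to0^+$,
\begin{equation}\label{eq-dil}
\norm{f(t\,\cdot)}_{L^1(A)}=O(t^\gamma),\quad\text{and even } o(t^\gamma)\text{ if }p<\infty.
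\end{equation}
The next lemma is of a standard type (cf.\ \cite[Chapter~7]{kmr}). We include the proof.

\begin{lem}\label{lem-hardy}
Let $f\in W^{k,p}_a$ and $\delta=k-a-4/p$.

{\rm(1)} If $\gamma\le\delta$ and $\gamma\notin\mathbb{Z}$, there is a polynomial $P$, all of whose terms have degree less than $\min(k,\gamma)$, such that $\norm{f-P}_{V^{k,p}_\gamma}$ and the coefficients of $P$ are $\lesssim\norm{f}_{W^{k,p}_a}$. We have $P=0$ if $f\in V^{0,2}_n$ for an integer $n>\gamma-1$, and also if $r^a\notin L^p(\h)$.

{\rm(2)} If $f(e^{i\theta}w)=e^{in\theta}f(w)$ for all $\theta$, where $n>\delta$, then $\norm{f}_{V^{k,p}_\delta}\lesssim\norm{f}_{W^{k,p}_a}$.
\end{lem}

\begin{proof}
Suppose that $\eta\ne0$ and $\nabla v\in V^{0,p}_{\eta-1}$. We claim that there is a constant $c$, with $c=0$ if $\eta<0$, such that
\begin{equation}\label{eq-hardy}
\abs{c}+\norm{v-c}_{V^{0,p}_\eta}\lesssim\norm{\nabla v}_{V^{0,p}_{\eta-1}}+\norm{v}_{L^p(A)}.
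\end{equation}
For $\nu\ge0$, let $c_\nu$ be the mean of $v$ on $A_\nu=2^{-\nu}A$, and let $e_\nu=\norm{r^{1-\eta}\nabla v}_{L^p(A_\nu,\mu)}$. The Poincar\'e inequality on $A$ gives $\norm{v-c_\nu}_{L^p(A_\nu,\mu)}\lesssim2^{-\nu\eta}e_\nu$. Consecutive $A_\nu$ overlap, so $\abs{c_{\nu+1}-c_\nu}\lesssim2^{-\nu\eta}(e_\nu+e_{\nu+1})$. Put $c=\lim c_\nu$ if $\eta>0$. For either sign of $\eta$,
\[ 2^{\nu\eta}\abs{c_\nu-c}\lesssim2^{-\nu\abs{\eta}}\abs{c_0}+\sum_{i\ge0}2^{-\abs{\eta}\abs{\nu-i}}e_i, \]
and Young's inequality for sequences gives \eqref{eq-hardy}.

(1) The derivatives of $f$ of order $k$ lie in $V^{0,p}_{\gamma-k}$. Treat the orders $i=k-1,\dots,0$ in turn. If $\tilde f$ is $f$ minus the terms already chosen, apply \eqref{eq-hardy} with $\eta=\gamma-i$ to each $D^\alpha\tilde f$ with $\abs{\alpha}=i$. This gives constants $c_\alpha$, and we subtract $\sum c_\alpha\mathbf{w}^\alpha/\alpha!$, which does not change the derivatives of higher order. This constructs $P$.

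Suppose that $P\ne0$ has degree $d$. If $f\in V^{0,2}_n$ with $n>\gamma-1$, then $n\ge d$, and \eqref{eq-dil} gives $P(t\,\cdot)=o(t^d)$, which is impossible. If $r^a\notin L^p(\h)$, then $\delta\ge k$, strictly if $p=\infty$. Choose $\abs{\alpha}=d$ so that $D^\alpha P$ is a nonzero constant. It is the difference of $D^\alpha f\in V^{0,p}_{\delta-k}$ and $D^\alpha(f-P)\in V^{0,p}_{\gamma-d}$, which again contradicts \eqref{eq-dil}.

(2) We show that $D^\alpha f\in V^{0,p}_{\delta-\abs{\alpha}}$ by the same downward induction. If $\abs{\alpha}>\delta$, use \eqref{eq-hardy} with $\eta=\delta-\abs{\alpha}<0$. If $\abs{\alpha}\le\delta$, then $D^\alpha f(e^{i\theta}w)=e^{in'\theta}D^\alpha f(w)$ with $n'\ge n-\abs{\alpha}\ge1$. Differentiating in $\theta$ gives $\abs{D^\alpha f}\lesssim r\abs{\nabla D^\alpha f}$.
\end{proof}

\section{The product model and the torus action}

The coordinates $z_1=w_1/w_2$, $z_2=w_2$ identify $\h$ with $\p=\D\times\D^*$, the product of the unit disc and the punctured unit disc. In these coordinates $d\mu=\abs{z_2}^{-2}dV(z)$, and a form $g=g_1d\bar w_1+g_2d\bar w_2$ becomes
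\begin{equation}\label{eq-f}
g=f_1d\bar z_1+f_2d\bar z_2,\qquad f_1=\bar z_2g_1,\quad f_2=\bar z_1g_1+g_2.
\end{equation}
The rotations $\rho_\theta(w)=(e^{i\theta_1}w_1,e^{i\theta_2}w_2)$ act on functions and forms by pullback. They are also the rotations of the two factors of $\p$. They allow us to reduce Sobolev estimates to $L^p$ estimates.

\begin{lem}\label{lem-torus}
Let $\tau\le\sigma$, and let $\mathcal{E}\subset V^{0,p}_{\sigma-1}$ be a rotation-invariant linear space of closed forms. Let $T:\mathcal{E}\to V^{0,p}_\tau$ be a bounded linear operator which commutes with rotations and satisfies $\dbar Tg=g$. Then for every $k$,
\[ \norm{Tg}_{V^{k,p}_\tau}\lesssim\norm{g}_{V^{k,p}_{\sigma-1}},\qquad g\in\mathcal{E}\cap V^{k,p}_{\sigma-1}. \]
\end{lem}

\begin{proof}
Let $u=Tg$. Call a distribution \emph{controlled} if it lies in $V^{0,p}_\tau$ with norm $\lesssim\norm{g}_{V^{k,p}_{\sigma-1}}$. Put $E_i=w_i\partial_{w_i}$ and $R_i=E_i-\bar E_i$, and let $\beta=(\beta_1,\beta_2)$ with $\abs{\beta}\le k$.

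The difference quotients of order $\beta$ of $\theta\mapsto\rho_\theta^*g$ at $\theta=0$ belong to $\mathcal{E}$. They are averages of rotations of the corresponding derivative, which is pointwise $\lesssim\sum_{\abs{\alpha}\le k}r^{\abs{\alpha}}\abs{D^\alpha g}$. So they are bounded in $V^{0,p}_{\sigma-1}$, and converge there if $p<\infty$. Apply $T$ and pass to the limit, using weak-$*$ compactness if $p=\infty$. It follows that $R^\beta u$ is controlled.

We must show that $r^{\abs{\alpha}}D^\alpha u$ is controlled for $\abs{\alpha}\le k$. If $D^\alpha$ contains an antiholomorphic derivative, this follows from $\dbar u=g$. It remains to consider $v=w_2^{\abs{\beta}}\partial_w^\beta u$. The operator $w^\beta\partial_w^\beta$ is a polynomial of degree $\abs{\beta}$ in the $E_i=R_i+\bar E_i$. All these vector fields commute, and $\bar E_iu=\bar w_ig_i\in V^{k,p}_\sigma$. Hence $z_1^{\beta_1}v=w^\beta\partial_w^\beta u$ is controlled. So is $\partial_{\bar z_1}v=\bar w_2w_2^{\abs{\beta}}\partial_w^\beta g_1$.

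Choose $\chi=\chi(z_1)\in\mathcal{C}_0^\infty(\D)$ equal to $1$ near $0$. Then $(1-\chi)v$ and $\partial_{\bar z_1}(\chi v)$ are controlled. Finally, $\chi v$ is the convolution in $z_1$ of $\partial_{\bar z_1}(\chi v)$ with $1/(\pi z_1)$, so it is controlled by Young's inequality.
\end{proof}

\section{Canonical solutions on $\p$}

\subsection{The operator $T^\ell$}
Fix $\ell$, and let $\mathcal{Z}^\ell$ be the space of closed forms in $V^{0,1}_{M-1}$. By \eqref{eq-incl}, it contains the closed forms in $L^2_\ell$, and also those in $V^{0,p}_{\sigma-1}$ whenever (ii) holds. We construct an extension $T^\ell$ of $K^\ell$ to $\mathcal{Z}^\ell$. Replacing $\ell$ by $\ell+N$ leaves $\kappa$ unchanged and replaces $N$ by $0$, and we shall set
\begin{equation}\label{eq-conj}
T^\ell g=w_2^N\,T^{\ell+N}(w_2^{-N}g).
\end{equation}
So assume, until Proposition~\ref{prop-V}, that $N=0$. The inner product of $L^2_\ell$ is then that of $L^2(\p,\abs{z_2}^{\kappa-2}dV)$. With the notation of \eqref{eq-f}, put
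\[ G=\abs{f_1}+\abs{z_2f_2},\qquad m=\min(1,\kappa)=-M. \]
The function $G$ is comparable to $r\abs{g}$. A closed form $g$ therefore belongs to $\mathcal{Z}^\ell$ if and only if $G\abs{z_2}^{m-2}\in L^1(\p)$.

Let $\kappa_1=2$ and $\kappa_2=\kappa$. For $i=1,2$, define kernels in the variables $(z_i,\zeta_i)$ by
\[ \kk_i=\frac1\pi\left(\frac1{z_i-\zeta_i}+\frac{\abs{\zeta_i}^{\kappa_i}}{\zeta_i(1-z_i\bar\zeta_i)}\right),\qquad
\bb_i=\frac{\abs{\zeta_i}^{\kappa_i-2}}\pi\sum_{n\ge0}\Bigl(n+\frac{\kappa_i}2\Bigr)(z_i\bar\zeta_i)^n. \]
Let $\KK_i$ and $\BB_i$ be the corresponding integral operators in the $i$-th variable, with respect to $dV(\zeta_i)$. The kernel $\kk_i$ vanishes for $\abs{\zeta_i}=1$. If $\boldsymbol\delta$ denotes the kernel of the identity, then
\begin{equation}\label{eq-kid}
\partial_{\bar z_i}\kk_i=\boldsymbol\delta,\qquad \partial_{\bar\zeta_i}\kk_i=\bb_i-\boldsymbol\delta,\qquad
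\int_\D\kk_i\,\bar z_i^{\,n}\abs{z_i}^{\kappa_i-2}dV(z_i)=0\quad(n\ge0).
\end{equation}
For the last identity, expand the two terms of $\kk_i$ in geometric series. They contribute $\mp\abs{\zeta_i}^{2n+\kappa_i}\zeta_i^{-n-1}/(n+\kappa_i/2)$.

Put $d_1=\abs{z_1-\zeta_1}$ and $d_2=\abs{z_2-\zeta_2}/\abs{z_2}$. From $\abs{1-z_1\bar\zeta_1}\ge d_1$ and $\abs{1-z_2\bar\zeta_2}\ge\frac12\min(1,d_2)$ we obtain
\begin{gather}
\abs{\kk_1}\lesssim d_1^{-1},\quad\abs{\bb_1}\lesssim d_1^{-2};\qquad
\abs{\zeta_2\kk_2}\lesssim d_2^{-1},\quad\abs{\zeta_2^2\bb_2}\lesssim d_2^{-2}\quad\text{if }d_2\le\tfrac12;\label{eq-near}\\
\abs{\zeta_2\kk_2}+\abs{\zeta_2^2\bb_2}\lesssim\min(1,\abs{\zeta_2/z_2})+\abs{\zeta_2}^\kappa\quad\text{if }d_2\ge\tfrac12.\label{eq-far}
\end{gather}
Hence, for $g\in\mathcal{Z}^\ell$, the formula
\begin{equation}\label{eq-T}
T^\ell g=\KK_2f_2+\BB_2F,\qquad F=\KK_1f_1,
\end{equation}
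defines a locally integrable function on $\p$. The operator $T^\ell$ commutes with rotations.

\begin{lem}\label{lem-solves}
If $g\in\mathcal{Z}^\ell$, then $\dbar T^\ell g=g$.
\end{lem}

\begin{proof}
Let $\phi$ be a smooth function on $\overline\D\times(\overline\D\setminus\{0\})$ which vanishes when $\abs{\zeta_1}=1$ or $\abs{\zeta_2}=1$. Suppose that $\abs{\phi}+\abs{\nabla_{\zeta_1}\phi}+\abs{\zeta_2}\abs{\nabla_{\zeta_2}\phi}=O(\abs{\zeta_2}^{m-1})$. Then
\begin{equation}\label{eq-parts}
\int_\p f_1\,\partial_{\bar\zeta_2}\phi\,dV=\int_\p f_2\,\partial_{\bar\zeta_1}\phi\,dV.
\end{equation}
For compactly supported $\phi$, this says that $g$ is closed. In general, cut $\phi$ off at distance $\eps$ from $\{\abs{\zeta_1}=1\}$, $\{\abs{\zeta_2}=1\}$ and $\{\zeta_2=0\}$. The bound on $\phi$ persists uniformly in $\eps$. Both integrands are thus dominated by a multiple of $G\abs{\zeta_2}^{m-2}$, and \eqref{eq-parts} follows.

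Given $\varphi\in\mathcal{C}_0^\infty(\p)$, we may take $\phi(\zeta)=\int\kk_2(z_2,\zeta_2)\varphi(\zeta_1,z_2)\,dV(z_2)$. By \eqref{eq-kid} and \eqref{eq-parts}, this gives $\partial_{\bar z_1}\KK_2f_2=f_1-\BB_2f_1$. Also $\partial_{\bar z_1}\BB_2F=\BB_2f_1$, $\partial_{\bar z_2}\KK_2f_2=f_2$ and $\partial_{\bar z_2}\BB_2F=0$. The lemma follows.
\end{proof}

\subsection{The part near the diagonal}
Write $T^\ell g=T'g+T''g$, where the $\zeta_2$-integrations in \eqref{eq-T} are restricted to $\{d_2<\frac12\}$ in $T'$ and to $\{d_2\ge\frac12\}$ in $T''$. The Bergman projection of the disc is unbounded on $L^1$ and $L^\infty$, but this can be overcome because $g$ is closed.

\begin{lem}\label{lem-near}
For $1\le p\le\infty$, $\gamma\in\mathbb{R}$ and $g\in\mathcal{Z}^\ell$,
\[ \norm{F}_{V^{0,p}_\gamma}+\norm{T'g}_{V^{0,p}_\gamma}\lesssim\norm{G}_{V^{0,p}_\gamma}. \]
\end{lem}

\begin{proof}
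On $\{d_2<\frac12\}$, the numbers $\abs{z_2}$ and $\abs{\zeta_2}$ are comparable, so the weight plays no role. The bounds for $F$ and for the term of $T'g$ with kernel $\kk_2$ follow from \eqref{eq-near} and Schur's test.

For the other term, fix a smooth function $\lambda$ with $\lambda=0$ on $[0,1]$ and $\lambda=1$ on $[2,\infty)$. For fixed $z\in\p$ and small $\eps>0$, put
\[ \omega=\lambda\bigl(d_1/(4d_2)\bigr),\qquad\kk_2^\eps=\lambda(d_2/\eps)\,\kk_2. \]
Since $d_1\le2$, the function $\phi=\omega\kk_1\kk_2^\eps$ is supported where $\eps\le d_2\le\frac12$ and $d_1\ge4\eps$. So \eqref{eq-parts} applies to it, and gives
\begin{multline*}
\int_{d_2<1/2}F(z_1,\zeta_2)\,\partial_{\bar\zeta_2}\kk_2^\eps\,dV(\zeta_2)\\
=\int_{d_2<1/2}\Bigl(f_1\kk_1\,\partial_{\bar\zeta_2}\bigl((1-\omega)\kk_2^\eps\bigr)+f_2\kk_2^\eps\,\partial_{\bar\zeta_1}(\omega\kk_1)\Bigr)dV(\zeta).
\end{multline*}
On the right, the first term is supported where $d_1\le8d_2$ and is $\lesssim G\abs{\zeta_2}^{-2}d_1^{-1}d_2^{-2}$. The second is supported where $d_1\ge4d_2$ and is $\lesssim G\abs{\zeta_2}^{-2}d_1^{-2}d_2^{-1}$. These bounds are uniform in $z$ and $\eps$.

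On the left, $\partial_{\bar\zeta_2}\kk_2^\eps-\lambda(d_2/\eps)\bb_2$ is $O(\eps^{-2})$ for fixed $z$, is supported where $d_2\le2\eps$, and has integral tending to $-1$. Let $\eps\to0$. By the Lebesgue differentiation theorem, for almost every $z$,
\[ \abs{\int_{d_2<1/2}\bb_2\,F(z_1,\zeta_2)\,dV(\zeta_2)}\lesssim\abs{F(z)}+\int_{d_2<1/2}(d_1d_2)^{-3/2}G(\zeta)\,d\mu(\zeta). \]
The last kernel has uniformly bounded $\mu$-integrals in $z$ and in $\zeta$. Schur's test completes the proof.
\end{proof}

\subsection{Estimates in the spaces $V^{k,p}_\gamma$}
We return to arbitrary $\ell$. For a form $g$ and $n\in\mathbb{Z}$, let
\[ g^{(n)}=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}\rho_{(\theta,\theta)}^*g\,d\theta. \]
Part (2) below is needed only for one endpoint of Theorem~\ref{thm-main}.

\begin{prop}\label{prop-V}
Let $k\ge0$ and $1\le p\le\infty$.

{\rm(1)} If real numbers $\sigma,\tau$ satisfy {\rm(i)--(iii)}, then for all closed $g\in V^{k,p}_{\sigma-1}$,
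\begin{equation}\label{eq-V}
\norm{T^\ell g}_{V^{k,p}_\tau}\lesssim\norm{g}_{V^{k,p}_{\sigma-1}}.
\end{equation}

{\rm(2)} If $\kappa\ge1$ and $N-2<\sigma=\tau<N$, then \eqref{eq-V} holds for all $g\in\mathcal{Z}^\ell\cap V^{k,p}_{\sigma-1}$ with $g^{(N-1)}=g^{(N)}=0$.

{\rm(3)} If $g\in L^2_\ell$ is closed, then $T^\ell g=K^\ell g$.
\end{prop}

\begin{proof}
Multiplication by $w_2^{-N}$ is an isometry of $L^2_\ell$ onto $L^2_{\ell+N}$ which commutes with $\dbar$. By \eqref{eq-conj}, we may therefore assume $N=0$. In (1) and (2) it suffices, by Lemmas~\ref{lem-torus}, \ref{lem-solves} and \ref{lem-near}, to estimate $T''$ when $k=0$.

(1) Write $\abs{z_2}=e^{-t}$ and $\abs{\zeta_2}=e^{-t'}$. By \eqref{eq-far},
\begin{equation}\label{eq-Tfar}
\abs{T''g(z)}\lesssim\int_\D\bigl(\min(1,e^{t-t'})+e^{-\kappa t'}\bigr)(G+\abs{F})(z_1,\zeta_2)\frac{dV(\zeta_2)}{\abs{\zeta_2}^2},
\end{equation}
and $\norm{G+\abs{F}}_{V^{0,p}_\sigma}\lesssim\norm{g}_{V^{0,p}_{\sigma-1}}$. It is therefore enough to show that the kernels
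\[ e^{\tau t-\sigma t'}\min(1,e^{t-t'})\qquad\text{and}\qquad e^{\tau t}e^{-(\sigma+\kappa)t'} \]
define bounded operators on $L^p(0,\infty)$. The second has rank one. Its first factor is in $L^p$ by (iii), and its second factor is in $L^{p'}$, $1/p+1/p'=1$, by (ii).

If there is an $\eta\in[\tau,\sigma]\cap(-1,0)$, the first kernel is at most $e^{\eta(t-t')}\min(1,e^{t-t'})$, an integrable function of $t-t'$. Otherwise (i)--(iii) leave two cases. In one, $p=1$ and $\tau<\sigma=-1$, and the kernel is at most $e^{(\tau+1)t}$. In the other, $p=\infty$ and $\sigma>\tau=0$, and the kernel is at most $e^{-\sigma t'}$. The operator is bounded in each case.

(2) The hypothesis says that $f_1$ and $\bar\zeta_2f_2$ have no Fourier modes of order $-1$ or $0$ in $\arg\zeta_2$. Hence $f_2$, $f_2/\zeta_2$ and $F$ have mean zero on almost every circle $\abs{\zeta_2}=\mathrm{const}$. The disc $\abs{\zeta_2}<\abs{z_2}/2$ lies in $\{d_2\ge\frac12\}$. On this disc we may therefore subtract $1/z_2+\abs{\zeta_2}^\kappa/\zeta_2$ from $\pi\kk_2$, and $\frac\kappa2\abs{\zeta_2}^{\kappa-2}$ from $\pi\bb_2$, without changing $T''g$. The left side of \eqref{eq-far} is then $\lesssim\abs{\zeta_2/z_2}^2+\abs{\zeta_2}^{\kappa+1}\lesssim\abs{\zeta_2/z_2}^2$ on the disc. So \eqref{eq-Tfar} holds with the kernel $\min(1,e^{2(t-t')})$. Its product with $e^{\sigma(t-t')}$ is an integrable function of $t-t'$ for $-2<\sigma<0$.

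(3) By (1) with $p=2$, $\sigma=0$ and $\tau=-\ell-2=-\kappa/2$, we have $T^\ell g\in L^2_\ell$. By Laurent expansion, the monomials $z_1^iz_2^n$ with $i,n\ge0$ span a dense subspace of the holomorphic functions in $L^2_\ell$. We check that $T^\ell g$ is orthogonal to them. Our estimates of $\KK_2f_2$ used only $\abs{\kk_2}$ and $\abs{f_2}$. Thus $\KK_2f_2\in L^2_\ell$, and Fubini's theorem and \eqref{eq-kid} show that it is orthogonal to the monomials. For each $z_2$, the remaining term is $\KK_1$ applied to the integrable function $\BB_2f_1(\cdot,z_2)$. By \eqref{eq-kid}, its integral against each $\bar z_1^{\,i}$ vanishes.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\subsection{Sufficiency}
Assume $j\le k$ and (i)--(iii), and let $g\in W^{k,p}_a\cap L^2_\ell$ be closed. Since $V^{k,p}_\tau\subset V^{j,p}_\tau\subset W^{j,p}_b$, it suffices to estimate $K^\ell g=T^\ell g$ in $V^{k,p}_\tau$. As $g\in V^{0,2}_{N-1}$, Lemma~\ref{lem-hardy}(1) gives
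\begin{equation}\label{eq-data}
\norm{g}_{V^{k,p}_{\eta-1}}\lesssim\norm{g}_{W^{k,p}_a}\qquad\text{if }\eta\le\sigma,\quad\eta<N+1,\quad\eta\notin\mathbb{Z}.
\end{equation}

Suppose first that $\sigma\ne N-1$. Take $\eta=N+\frac12$ if $\sigma\ge N+1$, any $\eta\in(\max(\tau,M),N)$ if $\sigma=N$, and $\eta=\sigma$ otherwise. Then \eqref{eq-data} applies, and (i)--(iii) hold with $\eta$ in place of $\sigma$. The estimate follows from Proposition~\ref{prop-V}(1).

Now let $\sigma=N-1$. Then $p=1$, $\kappa\ge1$ and $\tau<N-1$. Write $g=g^{(N-1)}+g^{(N)}+g'$. All three terms are closed, lie in $L^2_\ell$, and have $W^{k,1}_a$-norm $\lesssim\norm{g}_{W^{k,1}_a}$. The coefficients of $g^{(n)}$ are multiplied by $e^{i(n+1)\theta}$ under $w\mapsto e^{i\theta}w$. So Lemma~\ref{lem-hardy}(2), with $\delta=N-2$, bounds the first two terms in $V^{k,1}_{\sigma-1}$, and Proposition~\ref{prop-V}(1) applies to them. To $g'$ we apply \eqref{eq-data} and Proposition~\ref{prop-V}(2), with an exponent $\eta\in(\max(\tau,N-2),N-1)$.

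\subsection{Necessity}
Assume \eqref{eq-main}. For large $n$, the function $\bar w_1w_2^n$ lies in $L^2_\ell$ and is orthogonal to the holomorphic monomials, so it equals $K^\ell(w_2^nd\bar w_1)$. This gives $n^{j-1/p}\lesssim n^{k-1/p}$ as $n\to\infty$, whence $j\le k$.

Next let $t=-\log r$, $\psi\in\mathcal{C}_0^\infty(0,\infty)$ and $n\in\{N-1,N\}$. Put $u=U_n(t)\,w_1^jw_2^{n-j}$, where
\[ U_{N-1}(t)=-\int_t^\infty\psi(x)\,dx,\qquad U_N(t)=\int_0^t\psi(x)\,dx-\int_0^\infty e^{-\kappa x}\psi(x)\,dx. \]
Then $u\in L^2_\ell$, and $g=\dbar u=-\frac12\psi(t)\,w_1^jw_2^{n-j}\,d\bar w_2/\bar w_2$ is smooth on $\overline\h$ and vanishes near the origin. By rotation invariance, $u$ is orthogonal to every holomorphic monomial in $L^2_\ell$ except possibly $w_1^jw_2^{n-j}$. For $n=N-1$ that monomial is not in $L^2_\ell$. For $n=N$ it is orthogonal to $u$, because $\int_0^\infty U_Ne^{-\kappa t}dt=0$. Hence $u=K^\ell g$. Keep only $\partial_{w_1}^ju=j!\,U_nw_2^{n-j}$ on the left of \eqref{eq-main}, and use \eqref{eq-incl} on the right. We obtain
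\begin{equation}\label{eq-test}
\norm{e^{(\tau-n)t}U_n}_{L^p(0,\infty)}\lesssim\sum_{i=0}^k\norm{e^{(\sigma-n)t}\psi^{(i)}}_{L^p(0,\infty)}.
\end{equation}
Fix $\psi_0\in\mathcal{C}_0^\infty(1,2)$ with $\psi_0\ge0$ and $\int\psi_0=1$. Below, $L\to\infty$.

Take $n=N$ and $\psi=\psi_0$. Then $U_N$ is a positive constant for $t>2$, and (iii) follows.

Take $\psi=e^{(n-\sigma)t}\psi_0(t/L)$, with $n=N-1$ if $\kappa\ge1$ and $n=N$ if $\kappa<1$. The right side of \eqref{eq-test} is $O(L^{1/p})$. On $(0,1)$ we have $\abs{U_n}=\int e^{(M-\sigma)x}\psi_0(x/L)\,dx$, which is at least $Le^{(M-\sigma)L}$ if $\sigma\le M$. This gives (ii).

Take $n=N-1$ and $\psi=\psi_0(t-L)$. Then $U_n=-1$ on $(0,L+1)$, and the right side of \eqref{eq-test} is $O(e^{(\sigma-n)L})$. This gives $\tau\le\sigma$, and it excludes the case $\sigma=\tau=N-1$, $p=1$. By (ii) and (iii), the only other case in which $\sigma=\tau$ is an integer is $\sigma=\tau=N$, $p=\infty$. There we take $n=N$ and $\psi=\psi_0(t/L)$. The right side of \eqref{eq-test} stays bounded, while $U_N=L-o(1)$ for $t>2L$. This proves (i), and completes the proof of Theorem~\ref{thm-main}.

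\section{Proof of Theorem~\ref{thm-2}}

\subsection{The operator $S_N$}
Fix $N$ and let $T=T^{-N-1}$, so that $M=N-1$. Consider the closed forms which can be written as $g=P+h$, where $h\in V^{0,1}_{N-2}$ and $P=P_1d\bar w_1+P_2d\bar w_2$ has polynomial coefficients of degree at most $N-2$. (If $N<2$, then $P=0$.) By \eqref{eq-dil}, this decomposition is unique.

The expression $\partial_{\bar w_1}[P_2(t\,\cdot)]-\partial_{\bar w_2}[P_1(t\,\cdot)]$ is a polynomial in $t$ of degree at most $N-2$. Since $g$ is closed, \eqref{eq-dil} shows that it is $o(t^{N-2})$ as a distribution on $A$. So it vanishes, and both $P$ and $h$ are closed. Define
\[ S_Ng=QP+Th,\qquad QP=\sum_{i=1}^2\bar w_i\int_0^1P_i(w,t\bar w)\,dt. \]
The polynomial $QP$ satisfies $\dbar QP=P$, by the Poincar\'e lemma in the variables $\bar w$. Thus $\dbar S_Ng=g$. If $g\in L^2_{-N-1}\subset V^{0,1}_{N-2}$, then $P=0$ and $S_Ng=K^{-N-1}g$.

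Let $\delta\in(N-2,N)$ denote $k-a-4/p$ in case (a) and $s-4/p$ in case (b). Choose $\gamma$ with
\begin{equation}\label{eq-gamma}
N-2<\gamma<N-1,\qquad\gamma<\delta<\gamma+1.
\end{equation}
By Proposition~\ref{prop-V}(1) with $\sigma=\tau=\gamma+1$,
\begin{equation}\label{eq-gain}
\norm{Th}_{V^{i,p}_{\gamma+1}}\lesssim\norm{h}_{V^{i,p}_\gamma}\qquad\text{for closed $h$ and } i=0,1,2,\dots.
\end{equation}

\subsection{Integer orders}
Let $g\in W^{k,p}_a$ be closed. Lemma~\ref{lem-hardy}(1) gives $g=P+h$ with $h\in V^{k,p}_\gamma\subset V^{0,1}_{N-2}$. By \eqref{eq-gamma} and \eqref{eq-gain},
\[ Th\in V^{k,p}_{\gamma+1}\subset V^{k,p}_\delta\subset W^{k,p}_a. \]
If $r^a\in L^p(\h)$, then $W^{k,p}_a$ contains every polynomial, and in particular $QP$. If not, then $P=0$. All these steps come with estimates. This proves (a), and with it (b) for integer $s$.

\subsection{Fractional orders}
Let $s>0$ be a non-integer, and fix an integer $n>s$. We use the real interpolation identity $W^{s,p}(\cx^2)=(L^p(\cx^2),W^{n,p}(\cx^2))_{s/n,p}$, valid for $1\le p\le\infty$ (see \cite[Chapter~5, Section~4]{bs}). Define
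\[ V^{s,p}_\eta=(V^{0,p}_\eta,V^{n,p}_\eta)_{s/n,p}. \]
With the next two lemmas, the argument just given proves (b).

\begin{lem}\label{lem-frac}
{\rm(1)} For $f\in W^{s,p}(\h)$ there is a polynomial $P$ of degree at most $N-2$ such that $\norm{f-P}_{V^{s,p}_\gamma}$ and the coefficients of $P$ are $\lesssim\norm{f}_{W^{s,p}(\h)}$.

{\rm(2)} There is a continuous inclusion $V^{s,p}_{\gamma+1}\subset W^{s,p}(\h)$.
\end{lem}

\begin{proof}
Choose smooth functions $\chi_\nu=\chi_\nu(r)$ on $\cx^2$, $\nu\ge0$, with $\abs{D^\alpha\chi_\nu}\lesssim2^{\nu\abs{\alpha}}$, such that on $\h$ they sum to $1$ and $\chi_\nu$ vanishes outside $2^{-\nu}A$.

(1) We may assume that $f$ is defined on $\cx^2$ and has norm $1$ in $W^{s,p}(\cx^2)$. Let $\B$ be the ball $\{\abs{w}<2\}$, let $X=(L^p(\B),W^{n,p}(\B))_{s/n,p}$, and let $\Pi$ be the $L^2(\B)$-orthogonal projection onto the polynomials of degree less than $n$, extended to $L^1(\B)$. Put $f_\nu=f(2^{-\nu}\cdot)$. By scaling and the Poincar\'e inequality, the map $f\mapsto f_\nu-\Pi f_\nu$ has norm $\lesssim2^{-\nu(i-4/p)}$ from $W^{i,p}(\cx^2)$ to $W^{i,p}(\B)$ for $i=0,n$. Fix $\gamma'$ with $\gamma<\gamma'<\min(\delta,N-1)$. Interpolation gives
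\[ \norm{f_\nu-\Pi f_\nu}_X\lesssim2^{-\nu\delta}\le2^{-\nu\gamma'}. \]

Write $\Pi f_\nu=\sum c_{\nu,\alpha}2^{-\nu\abs{\alpha}}\mathbf{w}^\alpha$. Since $f_{\nu+1}=f_\nu(\cdot/2)$, the polynomial $\Pi f_{\nu+1}-(\Pi f_\nu)(\cdot/2)$ is $O(2^{-\nu\gamma'})$ in $L^p(\B)$. Hence $\abs{c_{\nu+1,\alpha}-c_{\nu,\alpha}}\lesssim2^{\nu(\abs{\alpha}-\gamma')}$. Put $c_\alpha=\lim_\nu c_{\nu,\alpha}$ if $\abs{\alpha}<\gamma'$, and $c_\alpha=0$ if $\abs{\alpha}>\gamma'$. In both cases $\abs{c_{\nu,\alpha}-c_\alpha}\lesssim2^{\nu(\abs{\alpha}-\gamma')}$. So $P=\sum c_\alpha\mathbf{w}^\alpha$ has bounded coefficients and satisfies
\[ \norm{(f-P)(2^{-\nu}\cdot)}_X\lesssim2^{-\nu\gamma'}. \]
The map $v\mapsto\chi_\nu v(2^\nu\cdot)$ has norm $\lesssim2^{\nu\gamma}$ from $W^{i,p}(\B)$ to $V^{i,p}_\gamma$ for $i=0,n$, and hence from $X$ to $V^{s,p}_\gamma$. Thus $\norm{\chi_\nu(f-P)}_{V^{s,p}_\gamma}\lesssim2^{-\nu(\gamma'-\gamma)}$, and we sum over $\nu$.

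(2) Let $\mathsf{E}$ be Stein's extension operator for the Lipschitz domain $A$. It is bounded from $W^{i,p}(A)$ to $W^{i,p}(\cx^2)$ for all $i\ge0$ and $1\le p\le\infty$ \cite[Chapter~VI]{stein}. Put
\[ \mathsf{E}_\nu u=\chi_\nu\cdot\bigl(\mathsf{E}[u(2^{-\nu}\cdot)|_A]\bigr)(2^\nu\cdot). \]
This operator has norm $\lesssim2^{\nu(i-4/p-\gamma-1)}$ from $V^{i,p}_{\gamma+1}$ to $W^{i,p}(\cx^2)$ for $i=0,n$. So it has norm $\lesssim2^{\nu(\delta-\gamma-1)}$ from $V^{s,p}_{\gamma+1}$ to $W^{s,p}(\cx^2)$. By \eqref{eq-gamma}, the series $\sum_\nu\mathsf{E}_\nu u$ converges in $W^{s,p}(\cx^2)$. Its sum equals $u$ on $\h$.
\end{proof}

Since \eqref{eq-gain} is available only for closed forms, it cannot be interpolated directly. We use a smoothing operator which preserves closedness.

\begin{lem}\label{lem-interp}
For closed $h\in V^{s,p}_\gamma$ we have $\norm{Th}_{V^{s,p}_{\gamma+1}}\lesssim\norm{h}_{V^{s,p}_\gamma}$.
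\end{lem}

\begin{proof}
For $0\le\eps\le\frac14$ and $x\in\cx^2$ with $\abs{x}\le\frac14$, consider the complex linear map
\[ \Lambda_{\eps,x}(w)=\bigl((1-2\eps)w_1,(1-\eps)w_2\bigr)+\eps w_2x. \]
For $w\in\h$, its first component has modulus less than $(1-\frac74\eps)r$, and its second has modulus between $(1-\frac54\eps)r$ and $r$. So it maps $\h$ into $\h$, and the pullbacks $\Lambda_{\eps,x}^*$ are uniformly bounded on each $V^{i,p}_\gamma$. Fix $\varphi\in\mathcal{C}_0^\infty(\{\abs{x}<\frac14\})$ with integral $1$. For $0<\eps\le\frac1{4n}$ and any form $v$, set
\[ J_\eps v=\sum_{q=1}^n(-1)^{q-1}\binom nq\int\Lambda_{q\eps,x}^*v\;\varphi(x)\,dV(x). \]
This operator preserves closed forms. Write $\norm{\cdot}_i$ for the norm of $V^{i,p}_\gamma$. We claim that
\begin{equation}\label{eq-J}
\norm{J_\eps v}_i\lesssim\norm{v}_i,\qquad\norm{v-J_\eps v}_0\lesssim\eps^n\norm{v}_n,\qquad\norm{J_\eps v}_n\lesssim\eps^{-n}\norm{v}_0.
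\end{equation}
The first bound is clear. For the second, $v-J_\eps v$ is, up to sign, an average of $n$-th differences with step $\eps$ of $t\mapsto\Lambda_{t,x}^*v$. The $n$-th derivative of this function is pointwise $\lesssim\sum_{\abs{\alpha}\le n}(r^{\abs{\alpha}}\abs{D^\alpha v})\circ\Lambda_{t,x}$. For the third, change variables from $x$ to $y=\Lambda_{q\eps,0}(w)+q\eps w_2x$. Derivatives in $w$ then fall on a smooth kernel, and each costs a factor $O((\eps r)^{-1})$. Hence
\[ r^{\abs{\alpha}}\abs{D^\alpha J_\eps v}\lesssim\eps^{-\abs{\alpha}}\sum_{q=1}^n\int_{\abs{x}<1/4}\abs{v}\circ\Lambda_{q\eps,x}\,dV(x), \]
and \eqref{eq-J} is proved.

Let $\mathcal{K}_\eta$ be the Peetre $K$-functional of the couple $(V^{0,p}_\eta,V^{n,p}_\eta)$. Let $h=h_0+h_1$ with $h_0\in V^{0,p}_\gamma$ and $h_1\in V^{n,p}_\gamma$ not necessarily closed. Apply \eqref{eq-gain} to the closed forms $h-J_\eps h$ and $J_\eps h$, and then apply \eqref{eq-J} to $h_0$ and $h_1$. We get
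\[ \mathcal{K}_{\gamma+1}(\eps^n,Th)\lesssim\norm{h-J_\eps h}_0+\eps^n\norm{J_\eps h}_n\lesssim\norm{h_0}_0+\eps^n\norm{h_1}_n. \]
Thus $\mathcal{K}_{\gamma+1}(t,Th)\lesssim\mathcal{K}_\gamma(t,h)$ for $t\le(4n)^{-n}$. For larger $t$ the same holds, because then $\mathcal{K}_{\gamma+1}(t,Th)\lesssim\norm{h}_0\lesssim\mathcal{K}_\gamma(t,h)$. The lemma follows, and so does Theorem~\ref{thm-2}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor-can}}
For integer $s$, this is Theorem~\ref{thm-main} with $\ell=a=b=0$ and $j=k=s$. Let $s$ be a non-integer and $\delta=s-4/p$. If $-3<\delta<-1$, use Theorem~\ref{thm-2} with $N=-1$. If $\delta\ge-1$, then $W^{s,p}(\h)\subset L^4(\h)$ by the Sobolev embedding theorem, while the function in \eqref{eq-example} is not in $L^4(\h)$.

Finally let $\delta\le-3$, so that $0<s<1$. With $\lambda$ as in the proof of Lemma~\ref{lem-near}, put
\begin{equation}\label{eq-counter}
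u_\nu=\lambda(2^\nu r)\,w_2^{-2},\qquad g_\nu=\dbar u_\nu,\qquad\nu\ge2.
\end{equation}
The function $u_\nu$ is in $L^2(\h)$ and is orthogonal to the holomorphic monomials there, so $u_\nu=K^0g_\nu$. It equals $w_2^{-2}$ for $r>\frac12$. Hence $g=\sum_{\nu=2}^Lg_\nu$ satisfies $\norm{K^0g}_{L^p(\h)}\gtrsim L$.

On the other hand, $g_\nu$ is the restriction to $\h$ of $2^{3\nu}v(2^\nu w)\,d\bar w_2$ for a fixed $v\in\mathcal{C}_0^\infty(\cx^2)$. For the resulting extension of $g$, the $K$-functional of $(L^p,W^{1,p})$ satisfies
\[ 2^{is}\mathcal{K}(2^{-i},g)\lesssim\sum_{\nu=2}^L2^{\nu(\delta+3)}\,2^{(i-\nu)s}\min(1,2^{\nu-i}),\qquad i\in\mathbb{Z}. \]
By Young's inequality, $\norm{g}_{W^{s,p}(\h)}\lesssim\bigl(\sum_{\nu=2}^L2^{\nu(\delta+3)p}\bigr)^{1/p}$. This is $o(L)$, since either $\delta<-3$ or $p>1$. So the estimate fails, and the corollary is proved.

\bigskip
\noindent{\bf Remarks:}
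(1) In \cite{kn}, the canonical solution on $\h$ is stated to be bounded on $L^p$ for $1<p<4$. For $p<2$, the operator estimated there is $(I-B)T_p$, where $B$ is the Bergman projection and $T_p$ is an $L^p$ solution operator. For $p\le4/3$ this operator cannot agree with $K^0$ on all closed $L^2$ forms, by Corollary~\ref{cor-can}. For instance, when $p<4/3$ the forms in \eqref{eq-counter} tend to $0$ in $L^p$, while their canonical solutions do not. The difference arises because the holomorphic function $T_pg-K^0g$ need not be square integrable.

(2) The interval $(N-2,N)$ in Theorem~\ref{thm-2}(a) cannot be replaced by a larger open interval, whichever solution operator is used. Such an interval contains numbers $\delta_0<n-1$ and $\delta_1>n$ for some integer $n$. Take $k=0$, so that the corresponding spaces are $V^{0,p}_{\delta_0}$ and $V^{0,p}_{\delta_1}$, and consider the data $\dbar(\lambda(2^\nu r)w_2^n)$. The component of any solution which transforms like $w_2^n$ under rotations is $(\lambda(2^\nu r)-c_\nu)w_2^n$ for a constant $c_\nu$. Membership in $V^{0,p}_{\delta_1}$ forces $c_\nu=0$. The data then tend to $0$ in $V^{0,p}_{\delta_0}$ as $\nu\to\infty$, but the solutions do not.

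\end{document}
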